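\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\pd}{\partial}
\newcommand{\B}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\sV}{\mathscr V}
\newcommand{\sH}{\mathscr H}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Logarithmic stability in a waveguide]{Logarithmic stability for an elliptic inverse coefficient problem in a waveguide by Neumann data on an arbitrary open set}
\author{Claude}
\date{Autonomous unpublished manuscript}

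\begin{document}

\begin{abstract}
We consider the determination of a bounded potential in an infinite cylinder from a partial Dirichlet-to-Neumann map. Choulli, Kian and Soccorsi proved log-log stability for periodic potentials when the Neumann data is known on more than half of the boundary. We prove single logarithmic stability when it is known on an arbitrary non-empty open set. Periodicity can be dropped if the measurement is repeated along the axis, and the potential need not decay or be known near the boundary. The logarithmic modulus is optimal up to the value of its exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega\subset\R^2$ be a bounded domain with $C^2$ boundary. Put $\Omega:=\R\times\omega$ and $\Gamma:=\pd\Omega$, and let $\nu$ be the outward unit normal. Points are written $x=(x_1,x')$, and $e_1:=(1,0,0)$. To a real potential $V\in L^\infty(\Omega)$ we associate the boundary value problem
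\begin{equation}\label{bvp}
\left\{\begin{array}{rcll}(-\Delta+V)u&=&0&\text{in }\Omega,\\ u&=&f&\text{on }\Gamma,\end{array}\right.
\end{equation}
and the Dirichlet-to-Neumann (DN) map $\Lambda_V:f\mapsto\pd_\nu u$. We ask how stably $V$ depends on $\Lambda_V$ when $\pd_\nu u$ is recorded on a subset $G$ of $\Gamma$ only.

Choulli, Kian and Soccorsi \cite[Theorem 1.2]{CKS1} answered this question for potentials that are $1$-periodic in $x_1$, and for $G=\R\times G'$, where $G'$ is a neighborhood of a face $\{x'\in\pd\omega;\ \xi\cdot\nu(x')\leq0\}$, $\xi\in\mathbb S^1$. They bounded the $H^{-1}$-norm of $V_1-V_2$ in a period cell by $C(\ln|\ln\gamma|)^{-1}$, where $\gamma$ is the distance between the partial DN maps. In this paper we remove the second logarithm, the geometric condition on $G$, and the periodicity assumption.

\subsection{A short bibliography}
In a bounded domain of dimension at least three, the full DN map determines the potential \cite{SU} with logarithmic stability \cite{Al}, and this type of modulus is optimal \cite{Ma}. Uniqueness from partial data was obtained by Bukhgeim and Uhlmann \cite{BU} and by Kenig, Sj\"ostrand and Uhlmann \cite{KSU}. The corresponding stability estimates \cite{HW,CDR} are of log-log type, and the necessity of the second logarithm is mentioned as an open question in \cite{BR}. A single logarithm is available under extra assumptions, for instance when the potential is known near the boundary \cite{BJ}. Kenig and Salo \cite{KS} used weights tangent to the inaccessible boundary to relate the problem to broken ray transforms. Two recent preprints concern uniqueness from one boundary patch: Uhlmann and Wang \cite{UW} recover the potential near the patch, and \cite{OAI} recovers a smooth metric on a compact manifold. They are not used below.

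For the waveguide, the log-log estimate of \cite{CKS1} was extended in \cite{CKS2} to Dirichlet data supported near the opposite face. Kian \cite{Ki} proved uniqueness for a class of non-periodic potentials, again with Neumann data on about half of $\Gamma$. Soussi \cite{So} obtained logarithmic stability from the full DN map for $H^1$ perturbations of a given potential that decay along the axis. The same paper treats an arbitrary strip $\R\times G'$, provided the potentials are also $C^2$ and known in a neighborhood of the whole boundary. We have not found an earlier stability estimate for an arbitrary $G$ without this last assumption.

\subsection{Notations and admissible potentials}
For $n\in\Z$ we set $\Omega_n:=(n,n+1)\times\omega$ and $\Gamma_n:=[n,n+1)\times\pd\omega$, and we put $r:=\sup_{\omega}|x'|$. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and that of $L^2(S)$ is $\|\cdot\|_S$. Functions in $L^2(S)$, $S\subset\Gamma$, are extended by zero to $\Gamma$. The pairing $\langle f,g\rangle:=\int_\Gamma fg$ is bilinear, and $\B(X,Y)$ is the space of bounded operators from $X$ to $Y$.

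Let $A_V$ be the operator $-\Delta+V$ with domain $\cD:=H^2(\Omega)\cap H^1_0(\Omega)$. For $M>0$, the set of admissible potentials is
$$\sV(M):=\{V\in L^\infty(\Omega;\R);\ \|V\|_{L^\infty}\leq M,\ A_V\text{ is invertible},\ \|A_V^{-1}\|_{\B(L^2(\Omega))}\leq M\}.$$
For suitable $M$ it contains the periodic class of \cite{CKS1}, where the bound on $A_V^{-1}$ comes from a smallness condition on the negative part of $V$. We write $a\lesssim b$ for $a\leq Cb$. Unless otherwise stated, constants and thresholds depend only on $\omega$, $M$ and the observation set.

Given $F\in H^{-1}(\Omega)$ and $f\in L^2(\Gamma)$, we say that $u\in L^2(\Omega)$ solves $(-\Delta+V)u=F$ with boundary value $f$ if
\begin{equation}\label{weak}
\int_\Omega u\,A_V\psi\,dx=F(\psi)-\langle f,\pd_\nu\psi\rangle,\qquad\psi\in\cD.
\end{equation}
By Green's formula, this includes the usual $H^1$-solutions.

\subsection{Statement of the main results}
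Only differences of DN maps are needed. They are described by the following proposition.

\begin{proposition}\label{pr-a}
Let $V_1,V_2\in\sV(M)$.
\begin{enumerate}[(i)]
\item For $V\in\sV(M)$ and $f\in L^2(\Gamma)$, problem \eqref{bvp} has a unique solution $P_Vf\in L^2(\Omega)$, and $\|P_Vf\|\lesssim\|f\|_\Gamma$.
\item We have $P_{V_1}f-P_{V_2}f\in\cD$. The operator $\Lambda_{V_1}-\Lambda_{V_2}:f\mapsto\pd_\nu(P_{V_1}f-P_{V_2}f)$ is bounded in $L^2(\Gamma)$, symmetric for $\langle\cdot,\cdot\rangle$, and
\begin{equation}\label{ident}
\langle(\Lambda_{V_1}-\Lambda_{V_2})f,g\rangle=\int_\Omega(V_1-V_2)\,(P_{V_2}f)\,(P_{V_1}g)\,dx.
\end{equation}
\item If $f$ is supported in $\{x_1\leq t\}$ and $g$ in $\{x_1\geq t+d\}$, $d\geq0$, then the modulus of \eqref{ident} is at most $Ce^{-cd}\|f\|_\Gamma\|g\|_\Gamma$, with $c>0$.
\end{enumerate}
\end{proposition}

Put $\Phi(\gamma):=\big(\ln(2+\gamma^{-1})\big)^{-1/300}$ for $\gamma>0$, and $\Phi(0):=0$. Our main result is as follows.

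\begin{theorem}\label{thm1}
Let $G$ be any non-empty open subset of $\Gamma$ and let $M>0$. There is $C=C(\omega,M,G)$ such that, for all $V_1,V_2\in\sV(M)$,
$$\sup_{n\in\Z}\|V_1-V_2\|_{H^{-1}(\Omega_n)}\leq C\,\Phi(\gamma),\qquad\gamma:=\sup_{n\in\Z}\|\Lambda_{V_1}-\Lambda_{V_2}\|_{\B(L^2(\Gamma),L^2(G+ne_1))}.$$
\end{theorem}

\begin{corollary}\label{cor}
Let $V_1,V_2\in\sV(M)$.
\begin{enumerate}[(i)]
\item If $V_1$ and $V_2$ are $1$-periodic in $x_1$, then for every non-empty open set $G\subset\Gamma$, bounded or not,
$$\|V_1-V_2\|_{H^{-1}(\Omega_0)}\leq C\,\Phi\big(\|\Lambda_{V_1}-\Lambda_{V_2}\|_{\B(L^2(\Gamma),L^2(G))}\big).$$
\item Let $F',G'$ be measurable sets such that $F'\cup G'=\pd\omega$ and $F'\cap G'$ has non-empty interior in $\pd\omega$. Then, with no periodicity assumption,
$$\sup_{n\in\Z}\|V_1-V_2\|_{H^{-1}(\Omega_n)}\leq C\,\Phi\big(\|\Lambda_{V_1}-\Lambda_{V_2}\|_{\B(L^2(\R\times F'),L^2(\R\times G'))}\big).$$
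\end{enumerate}
\end{corollary}

In \cite{CKS1,CKS2} the Dirichlet data lie in the space $\sH(\Gamma)$ of traces of harmonic functions $u\in L^2(\Omega)$, normed by $\|u\|$. By Proposition \ref{pr-a}(i) with $V=0$, the space $L^2(\Gamma)$ embeds continuously in $\sH(\Gamma)$. Our operator norms are therefore dominated by theirs, and the two parts of Corollary \ref{cor} improve \cite[Theorem 1.2]{CKS1} and \cite[Theorem 1.1]{CKS2}, respectively.

The remaining logarithm cannot be removed, even with full data and small periodic potentials. This is the analogue in $\Omega$ of Mandache's result \cite{Ma}.

\begin{theorem}\label{thm2}
For every sufficiently small $\delta>0$ there are $c,C>0$ and real $1$-periodic potentials $W_N$, $N\geq1$, with $\|W_N\|_{L^\infty}\leq\delta$, such that
$$\|W_N\|_{H^{-1}(\Omega_0)}\geq cN^{-35/6},\qquad\|\Lambda_{W_N}-\Lambda_{-W_N}\|_{\B(\sH(\Gamma),L^2(\Gamma))}\leq Ce^{-cN}.$$
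\end{theorem}

Thus the exponent $1/300$ cannot be replaced by $6$. We do not determine the best exponent, and we do not treat the case where the Dirichlet and the Neumann data are both confined to one small patch. Note also that \cite{CKS1} obtains its estimate from a single Floquet fiber of the DN map, whereas we use the map on the whole cylinder.

\subsection{Outline}
The second logarithm in \cite{HW,CKS1} comes from analytic continuation of a Fourier transform known in a cone of directions. We avoid this step by studying the operator $D:=\Lambda_{V_1}-\Lambda_{V_2}$ on the whole of $\Gamma$.

First, smallness of the data on $G$ forces $D$ to be almost local in $x_1$. Second, between two separated strips of $\Gamma$, the operator $D$ is locally close to one of low rank, by ellipticity alone. An operator that is both local and of low rank must be negligible outside a set $Z$ of very small measure. Third, complex geometric optics (CGO) solutions can be made to vanish on $Z$. They then yield the Fourier transform in every direction, as if the full DN map were known.

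Section \ref{s2} proves Proposition \ref{pr-a}. The CGO solutions are built in Section \ref{s3} and the Carleman estimates are derived in Section \ref{s4}. Section \ref{s5} contains the localization of $D$. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s6} and \ref{s7}.

\section{Proof of Proposition \ref{pr-a}}\label{s2}

\subsection{Regularity and traces}
We use the elliptic estimate $\|\psi\|_{H^2(\Omega)}\lesssim\|\Delta\psi\|$, $\psi\in\cD$; see \cite[Lemma 2.2]{CKS3}. It gives $\|A_V^{-1}F\|_{H^2(\Omega)}\lesssim\|F\|$ for $V\in\sV(M)$. For $\rho\in H^1(\Omega)$ we also have
\begin{equation}\label{trace}
\|\rho\|_\Gamma^2\lesssim\|\rho\|\,\|\rho\|_{H^1(\Omega)},\qquad
\|\rho\|_E\lesssim\Big(\sup_n|E\cap\Gamma_n|\Big)^{1/4}\|\rho\|_{H^1(\Omega)},\quad E\subset\Gamma.
\end{equation}
The second inequality follows from the trace embedding $H^1(\Omega_n)\to L^4(\Gamma_n)$, H\"older's inequality and summation over $n$.

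Since $A_V:\cD\to L^2(\Omega)$ is an isomorphism, \eqref{weak} has exactly one solution $u$. If $f=0$ then $u\in H^1_0(\Omega)$, because $u=u_0+MA_V^{-1}u_0$, where $u_0\in H^1_0(\Omega)$ solves the coercive equation $(-\Delta+V+M)u_0=F$. If moreover $F\in L^2(\Omega)$, then $u\in\cD$.

Replacing $\psi$ by $\chi\psi$ in \eqref{weak} gives the Leibniz rule: for $\chi$ smooth and bounded together with its derivatives, $\chi u$ solves the problem with source $\chi F+[-\Delta,\chi]u$ and boundary value $\chi f$. In particular, if $\chi$ has compact support disjoint from that of $f$, two successive cutoffs show that $\chi P_Vf\in\cD$.

\subsection{Completion of the proof}
Statement (i) follows from the above and $\|\pd_\nu A_V^{-1}F\|_\Gamma\lesssim\|F\|$. Put $q:=V_1-V_2$. The function $w:=P_{V_1}f-P_{V_2}f$ has zero boundary value, so it belongs to $\cD$, and
$$A_{V_1}w=-qP_{V_2}f,\qquad A_{V_2}w=-qP_{V_1}f.$$
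Taking $\psi=w$ in \eqref{weak} for $P_{V_1}g$ gives \eqref{ident}. Doing the same for $P_{V_2}g$ gives \eqref{ident} with $f$ and $g$ exchanged on the right. This proves (ii).

For (iii) we use the Combes--Thomas argument. Let $\theta=\theta(x_1)$ be bounded, with $|\theta'|+|\theta''|\leq c_0$. For small $c_0$, the operator $e^\theta A_Ve^{-\theta}$ is a small perturbation of $A_V$ in $\B(\cD,L^2(\Omega))$. Hence
\begin{equation}\label{CT}
\|e^\theta A_V^{-1}F\|_{H^2(\Omega)}\lesssim\|e^\theta F\|,\qquad\|e^\theta P_Vf\|\lesssim\|e^\theta f\|_\Gamma,
\end{equation}
the second estimate being dual to the first one for $-\theta$. So \eqref{ident} is bounded by $C\|e^\theta f\|_\Gamma\|e^{-\theta}g\|_\Gamma$. It remains to take $\theta=0$ for $x_1\leq t$ and $\theta\geq cd-C$ for $x_1\geq t+d$. \qed

\section{Complex geometric optics solutions}\label{s3}

In this section $\xi\in\{0\}\times\mathbb S^1$, the potentials lie in $\sV(M)$, and $\tau$ is large. We start with a version of the solvability result of \cite{SU}, proved by H\"ahner's method \cite{Ha}; see also \cite{Ki}.

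\begin{lemma}\label{fad}
There is a linear map $(F_0,F_1)\in L^2(\Omega)^2\mapsto\rho\in H^1(\Omega)$ such that
$$e^{-\tau\xi\cdot x}(-\Delta+V)(e^{\tau\xi\cdot x}\rho)=F_0+\xi\cdot\nabla F_1\ \text{in }\Omega,\qquad\tau\|\rho\|+\|\nabla\rho\|\lesssim\|F_0\|+\tau\|F_1\|.$$
\end{lemma}

\begin{proof}
Extend $F_0$, $F_1$ and $V$ by zero to the slab $\{|\xi\cdot x|<r+1\}$. Use antiperiodic Fourier series in the variable $\xi\cdot x$ and the Fourier transform in the two orthogonal variables. All frequencies $k$ then satisfy $|\xi\cdot k|\geq\pi/(2r+2)$. The symbol of the conjugated operator $-\Delta$ is $p(k)=|k|^2-\tau^2-2i\tau\xi\cdot k$. We have $|p(k)|\gtrsim\tau$ for all $k$, and $|p(k)|\gtrsim|k|^2$ for $|k|\geq2\tau$. Thus $(\tau+|k|)^2\lesssim\tau|p(k)|$, and the multiplier $E:=1/p$ proves the claim for $V=0$.

In general, put $F:=F_0+\xi\cdot\nabla F_1$ and $\rho:=E(F+\tilde F)$, where $(1+VE)\tilde F=-VEF$. Since $VE$ has norm $O(\tau^{-1})$ in $L^2$, this equation has a solution with $\|\tilde F\|\lesssim\tau^{-1}\|F_0\|+\|F_1\|$.
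\end{proof}

Now let $Z\subset\Gamma$ be a measurable set such that
\begin{equation}\label{thin}
\sup_n|Z\cap\Gamma_n|\leq K\tau^{-9}.
\end{equation}
Constants may depend on $K$ in the rest of this section. On such a set, boundary values can be prescribed at a polynomial cost in the weighted norms.

\begin{lemma}\label{corr}
For every $h_0\in L^2(Z)$ there is $h\in L^2(\Gamma)$ such that $h=h_0$ on $Z$ and
$$\|h\|_\Gamma\lesssim\tau^2\|h_0\|_Z,\qquad\|e^{-\tau\xi\cdot x}P_V(e^{\tau\xi\cdot x}h)\|\lesssim\tau\|h_0\|_Z.$$
\end{lemma}

\begin{proof}
For $k\in L^2(Z)$ put $U:=P_Vk$. Let $\rho_k$ be given by Lemma \ref{fad} for $F_0=-\tau^2U$ and $F_1=-2\tau U$, so that $\tau\|\rho_k\|+\|\rho_k\|_{H^1}\lesssim\tau^2\|k\|_Z$. By the Leibniz rule,
$$e^{\tau\xi\cdot x}(U-\rho_k)=P_V\big(e^{\tau\xi\cdot x}(k-\rho_k|_\Gamma)\big).$$
Estimates \eqref{trace} and \eqref{thin} give $\|\rho_k\|_Z\lesssim\tau^{-1/4}\|k\|_Z$. For large $\tau$, the equation $k-\rho_k|_Z=h_0$ thus has a solution with $\|k\|_Z\leq2\|h_0\|_Z$. We take $h:=k-\rho_k|_\Gamma$.
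\end{proof}

\begin{proposition}\label{cgo}
Assume \eqref{thin}. Put $\lambda:=\tau^{1/4}$ and let $\kappa\in\R^3$, $|\kappa|\leq\lambda$. There are $\xi\in\{0\}\times\mathbb S^1$, $p\in\R^2$ with $|p|\leq1$, and $f,g\in L^2(\Gamma)$, such that $f=0$ on $Z$, $\|f\|_\Gamma+\|g\|_\Gamma\lesssim\lambda^{1/2}$, and
$$\Big\|P_{V_1}(e^{\tau\xi\cdot x}g)\,P_{V_2}(e^{-\tau\xi\cdot x}f)-e^{-i\kappa\cdot x}e^{-(x_1+ip\cdot x')^2/\lambda^2}\Big\|_{L^1(\Omega)}\lesssim\tau^{-1/2}\lambda.$$
\end{proposition}

\begin{proof}
Choose $\xi=(0,\xi')$ orthogonal to $\kappa$, and then a unit vector $\vartheta\in\R^3$ orthogonal to $\xi$ and $\kappa$. Set
$$\zeta:=\tau(\xi+i\vartheta),\qquad p:=-\vartheta_1\xi',\qquad b(x):=e^{-(x_1+ip\cdot x')^2/(2\lambda^2)}.$$
Then $\zeta\cdot\zeta=\zeta\cdot\kappa=0$, $\zeta\cdot\nabla b=0$ and $\|b\|_{H^2(\Omega)}\lesssim\lambda^{1/2}$. Consequently
$$\Delta(e^{\zeta\cdot x}e^{-i\kappa\cdot x}b)=e^{\zeta\cdot x}\Delta(e^{-i\kappa\cdot x}b),\qquad\Delta(e^{-\zeta\cdot x}b)=e^{-\zeta\cdot x}\Delta b.$$
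Lemma \ref{fad}, applied with $\pm\xi$, provides $H^1$-solutions
$$e^{\tau\xi\cdot x}\big(e^{i(\tau\vartheta-\kappa)\cdot x}b+\rho_1\big),\qquad e^{-\tau\xi\cdot x}\big(e^{-i\tau\vartheta\cdot x}b+\rho_2\big)$$
of the homogeneous equations with potentials $V_1$ and $V_2$, where
$$\tau\|\rho_1\|+\|\rho_1\|_{H^1}\lesssim\lambda^{5/2}=\tau^{1/2}\lambda^{1/2},\qquad\tau\|\rho_2\|+\|\rho_2\|_{H^1}\lesssim\lambda^{1/2}.$$
Let $g$ and $f_0$ be the traces of the two expressions in parentheses. By \eqref{trace},
$$\|g\|_\Gamma+\|f_0\|_\Gamma\lesssim\lambda^{1/2},\qquad\|f_0\|_Z\leq\|b\|_Z+\|\rho_2\|_Z\lesssim\tau^{-9/4}\lambda^{1/2}.$$
Let $h$ be given by Lemma \ref{corr} for $V_2$, $-\xi$ and $h_0=f_0|_Z$, and put $f:=f_0-h$. Then $f=0$ on $Z$ and $\|h\|_\Gamma\lesssim\lambda^{1/2}$. This correction changes $\rho_2$ by $O(\tau^{-5/4}\lambda^{1/2})$ in $L^2(\Omega)$. Both remainders are therefore $O(\tau^{-1/2}\lambda^{1/2})$ in $L^2(\Omega)$, and the Cauchy--Schwarz inequality ends the proof.
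\end{proof}

\section{Carleman estimates}\label{s4}

Shrinking $G$ and translating it by a multiple of $e_1$ do not increase $\gamma$. We may thus assume that $G\subset\Gamma_0$, and we put $G^\sharp:=\bigcup_{n\in\Z}(G+ne_1)$. Throughout this section $V\in\sV(M)$.

Let $\varphi$ be a real function whose derivatives of orders one to four are bounded. Write
$$e^\varphi\Delta e^{-\varphi}=S-T,\qquad S:=\Delta+|\nabla\varphi|^2,\qquad T:=2\nabla\varphi\cdot\nabla+\Delta\varphi.$$
For $v\in\cD$ we have $\nabla v=(\pd_\nu v)\nu$ on $\Gamma$, and integration by parts gives the Rellich identity
\begin{equation}\label{rel}
-2\re\int_\Omega\Delta v\,\overline{Tv}=\int_\Omega\big(4\varphi''(\nabla v,\nabla\bar v)-\Delta^2\varphi\,|v|^2\big)-2\int_\Gamma\pd_\nu\varphi\,|\pd_\nu v|^2.
\end{equation}
Moreover $-2\re\int_\Omega|\nabla\varphi|^2v\,\overline{Tv}=4\int_\Omega\varphi''(\nabla\varphi,\nabla\varphi)|v|^2$. Hence
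\begin{multline}\label{car}
\|(S-T)v\|^2=\|Sv\|^2+\|Tv\|^2-2\int_\Gamma\pd_\nu\varphi\,|\pd_\nu v|^2\\+\int_\Omega\Big(4\varphi''(\nabla v,\nabla\bar v)+\big(4\varphi''(\nabla\varphi,\nabla\varphi)-\Delta^2\varphi\big)|v|^2\Big).
\end{multline}

\subsection{Observation from $G^\sharp$}
The first estimate is a weighted form of unique continuation. Its weight is of the type introduced by Fursikov and Imanuvilov \cite{FI}.

\begin{proposition}\label{obs}
There is $C_0$ with the following property. If $\sigma\geq1$ and $m=m(x_1)$ is Lipschitz and bounded from above, with $|m'|\leq\sigma$, then for all $\psi\in\cD$,
$$\|e^m\psi\|+\|e^m\nabla\psi\|+\|e^m\pd_\nu\psi\|_\Gamma\leq e^{C_0\sigma}\big(\|e^mA_V\psi\|+\|e^m\pd_\nu\psi\|_{G^\sharp}\big).$$
\end{proposition}

\begin{proof}
Let $\T:=\R/\Z$. Take a smooth Morse function $h_0$ on $\T\times\R^2$ with $\pd_\nu h_0<0$ on $\T\times\pd\omega$. Let $\beta_0$ be a small ball centered on $G$, free of critical points, which meets the boundary only inside $G$. The open set $(\T\times\omega)\cup\beta_0$ is connected. A diffeomorphism compactly supported in it moves the finitely many critical points lying in $\T\times\omega$ into $\beta_0\setminus(\T\times\overline\omega)$. Composing $h_0$ with its inverse, we obtain a smooth function $h$, $1$-periodic in $x_1$, such that
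$$|\nabla h|\geq c_1\ \text{and}\ |h''|\leq K_1\ \text{in }\overline\Omega,\qquad\pd_\nu h\leq-c_1\ \text{on }\Gamma\setminus G^\sharp,$$
for some $c_1,K_1>0$. Put $\beta:=(2K_1+2)/c_1^2$, $\varphi_0:=e^{\beta h}$ and $\mu:=(K_1+1)\beta\varphi_0$. Then
$$\varphi_0''\geq(-\mu+\beta\varphi_0)I,\qquad\varphi_0''(\nabla\varphi_0,\nabla\varphi_0)\geq(\mu+\beta\varphi_0)|\nabla\varphi_0|^2.$$

Mollifying $m$ at unit scale changes it by $O(\sigma)$, so we may assume that its derivatives of orders one to four are $O(\sigma)$. Let $\varphi:=s\varphi_0+m$ with $s:=C'\sigma$. If $C'$ is large, there is $c>0$ such that
$$\varphi''\geq s(-\mu+c)I,\qquad\varphi''(\nabla\varphi,\nabla\varphi)\geq s\mu|\nabla\varphi|^2+cs^3.$$
Apply \eqref{car} to $v:=e^\varphi\psi$. The terms containing $\mu$ are controlled by
$$4s\int_\Omega\mu\big(|\nabla v|^2-|\nabla\varphi|^2|v|^2\big)=-4s\re\int_\Omega\mu\bar v\,Sv+2s\int_\Omega\Delta\mu\,|v|^2\leq\|Sv\|^2+Cs^2\|v\|^2.$$
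Since $\pd_\nu\varphi=s\pd_\nu\varphi_0$, we get for large $C'$,
$$s^3\|v\|^2+s\|\nabla v\|^2+s\|\pd_\nu v\|_\Gamma^2\lesssim\|e^\varphi\Delta\psi\|^2+s\|\pd_\nu v\|_{G^\sharp}^2.$$
The potential is absorbed by $s^3\|v\|^2$. The claim follows because $|\varphi-m|\lesssim\sigma$.
\end{proof}

\subsection{Axial weights}
For weights depending on $x_1$ alone, the boundary term in \eqref{car} vanishes, as in \cite{KS}. Slightly convex weights then require no observation. Slightly concave ones require an observation only away from a bounded part of $\Gamma$. We write $\Gamma(R):=[-R,R)\times\pd\omega$.

\begin{proposition}\label{axial}
\begin{enumerate}[(i)]
\item Let $\varphi_1:=\sigma x_1+\sigma^{-3/2}x_1^2$. For large $\sigma$ and all $\psi\in\cD$ supported in $\{|x_1|\leq\sigma^{5/4}\}$,
$$\|e^{\varphi_1}\pd_\nu\psi\|_\Gamma\lesssim\sigma^2\|e^{\varphi_1}A_V\psi\|.$$
\item For every $R\geq1$ there are $c_R\in(0,1/3)$ and $C_R$ such that, with $\varphi_2:=-\sigma x_1-3c_R(1+x_1^2)^{1/2}$, for $\sigma\geq C_R$ and all $\psi\in\cD$ with bounded support,
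$$\|e^{\varphi_2}\pd_\nu\psi\|_\Gamma\leq C_R\,\sigma\big(\|e^{\varphi_2}A_V\psi\|+\|e^{\varphi_2}\pd_\nu\psi\|_{\Gamma\setminus\Gamma(R)}\big).$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $v:=e^{\varphi_1}\psi$. On its support, $\sigma/2\leq\varphi_1'\leq2\sigma$. Thus \eqref{car} gives $\|Sv\|^2+2\sigma^{1/2}\|v\|^2\leq\|e^{\varphi_1}\Delta\psi\|^2$. After absorbing the potential, $\|Sv\|+\|v\|\lesssim\|e^{\varphi_1}A_V\psi\|$. We conclude from $\|\pd_\nu v\|_\Gamma\lesssim\|\Delta v\|\leq\|Sv\|+4\sigma^2\|v\|$.

(ii) Here constants may depend on $R$. Put $S_0:=\Delta+\sigma^2$ and $L:=S_0+2\sigma\pd_1$. For $v\in\cD$, identity \eqref{car} with $\varphi=-\sigma x_1$ reads
\begin{equation}\label{lin}
\|Lv\|^2=\|S_0v\|^2+4\sigma^2\|\pd_1v\|^2.
\end{equation}
Next use \eqref{rel} with $\varphi=|x'|^2/2$. Since $T$ is antisymmetric, $\Delta v$ may be replaced by $S_0v$ on the left-hand side. With Poincar\'e's inequality in $\omega$, this gives $\|\nabla_{x'}v\|\lesssim\|S_0v\|+\|\pd_\nu v\|_\Gamma$. As $\sigma^2\|v\|^2=\|\nabla v\|^2+\re\int_\Omega\bar v\,S_0v$, we obtain
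$$\sigma\|v\|\lesssim\|S_0v\|+\|\pd_1v\|+\|\pd_\nu v\|_\Gamma.$$
Apply this to $\chi v$, where $\chi(x_1)$ vanishes for $|x_1|\leq R$ and equals $1$ for $|x_1|\geq R+1$. We have $\|S_0(\chi v)\|\lesssim\|S_0v\|+\|\pd_1v\|+\|v\|$. We also have $\|v\|\lesssim\|\chi v\|+\|\pd_1v\|$, by the one-dimensional Poincar\'e inequality. Together with \eqref{lin}, this yields for large $\sigma$,
\begin{equation}\label{mixed}
\sigma\|v\|+\sigma\|\pd_1v\|\lesssim\|Lv\|+\|\pd_\nu v\|_{\Gamma\setminus\Gamma(R)}.
\end{equation}
Now take $v:=e^{\varphi_2}\psi$. Then
$$\|Lv\|\leq\|e^{\varphi_2}A_V\psi\|+Cc_R\sigma\big(\|v\|+\|\pd_1v\|\big)+M\|v\|.$$
The last two terms are absorbed in \eqref{mixed} if $c_R$ is small and $\sigma$ is large. Finally, $\|\pd_\nu v\|_\Gamma\lesssim\|\Delta v\|\leq\|Lv\|+\sigma^2\|v\|+2\sigma\|\pd_1v\|$.
\end{proof}

These estimates produce solutions through the usual duality argument; compare \cite{KSU}.

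\begin{lemma}\label{dual}
Let $m=m(x_1)$ be continuous and bounded from above, and let $E,E'\subset\Gamma$. Suppose that
$$\|e^m\pd_\nu\psi\|_E\leq N\big(\|e^mA_V\psi\|+\|e^m\pd_\nu\psi\|_{E'}\big),\qquad\psi\in\cD.$$
Then for every $f\in L^2(E)$ with bounded support there is $f'\in L^2(E')$ such that
$$\|e^{-m}P_V(f+f')\|+\|e^{-m}f'\|_\Gamma\leq2N\|e^{-m}f\|_\Gamma.$$
\end{lemma}

\begin{proof}
The linear form $(e^mA_V\psi,e^m\pd_\nu\psi|_{E'})\mapsto-\langle f,\pd_\nu\psi\rangle$ is well defined and bounded on a subspace of $L^2(\Omega)\times L^2(E')$. The Hahn--Banach and Riesz theorems give $u$ and $f'$ such that $\|e^{-m}u\|+\|e^{-m}f'\|_\Gamma\leq2N\|e^{-m}f\|_\Gamma$ and
$$-\langle f,\pd_\nu\psi\rangle=\int_\Omega uA_V\psi+\langle f',\pd_\nu\psi\rangle,\qquad\psi\in\cD.$$
Both $u$ and $f'$ are square integrable, since $m$ is bounded from above. By \eqref{weak}, $u=P_V(f+f')$.
\end{proof}

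\section{Localization of the difference of the DN maps}\label{s5}

From now on $D:=\Lambda_{V_1}-\Lambda_{V_2}$ and $q:=V_1-V_2$. Operator norms are those of $\B(L^2(\Gamma))$. The data enter the proof only through the inequality
\begin{equation}\label{data}
|\langle Dh,h'\rangle|=|\langle Dh',h\rangle|\leq\gamma\|h\|_\Gamma\sum_n\|h'\|_{\Gamma_n}\lesssim\gamma\|h\|_\Gamma\|e^{|x_1-t|}h'\|_\Gamma,
\end{equation}
valid for $h\in L^2(\Gamma)$, $h'\in L^2(G^\sharp)$ and $t\in\R$.

\subsection{Localization along the axis}
We begin with an estimate that is useful at large distances.

\begin{lemma}\label{far}
There is an integer $C_1\geq1$ such that, for $\sigma\geq1$, $f\in L^2(\Gamma_k)$ and $g\in L^2(\Gamma_n)$,
$$|\langle Df,g\rangle|\leq e^{C_1\sigma}\big(e^{-\sigma|n-k|}+\gamma\big)\|f\|_\Gamma\|g\|_\Gamma.$$
\end{lemma}

\begin{proof}
Let $f$ and $g$ have norm one. Apply Proposition \ref{obs} and Lemma \ref{dual} with the weights $-\sigma|x_1-k|$ and $-\sigma|x_1-n|$. We get $f',g'\in L^2(G^\sharp)$ such that $u_2:=P_{V_2}(f+f')$ and $u_1:=P_{V_1}(g+g')$ satisfy
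$$\|e^{\sigma|x_1-k|}u_2\|+\|e^{\sigma|x_1-k|}f'\|_\Gamma+\|e^{\sigma|x_1-n|}u_1\|+\|e^{\sigma|x_1-n|}g'\|_\Gamma\leq e^{C\sigma}.$$
By \eqref{ident},
$$\langle Df,g\rangle=\int_\Omega qu_1u_2-\langle Df',g+g'\rangle-\langle Df,g'\rangle.$$
The integral is $O(e^{2C\sigma-\sigma|n-k|})$, and the other two terms are $O(\gamma e^{2C\sigma})$ by \eqref{data}.
\end{proof}

The factor $e^{C_1\sigma}$ is the cost of controlling from a small set, and it makes Lemma \ref{far} useless when $|n-k|\leq C_1$. We remove it by moving that cost far along the axis.

Let $\eta^{-1}$ be a positive integer. For $a\in\Z$, put $J_a:=[a\eta,(a+1)\eta)$ and let $\Pi_a$ be the multiplication by the indicator function of $J_a\times\pd\omega$. Set
$$D^\flat:=\sum_{|a-b|\leq1}\Pi_bD\Pi_a.$$

\begin{proposition}\label{local}
For large $\sigma$, uniformly in $\eta$,
$$\|D-D^\flat\|\lesssim\eta^{-1}\big(\sigma^3e^{-\sigma\eta}+\gamma e^{C\sigma^2}\big)^{1/2}.$$
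\end{proposition}

\begin{proof}
It is enough to show that
\begin{equation}\label{block}
\|\Pi_bD\Pi_a\|\lesssim\epsilon:=\sigma^3e^{-\sigma\eta}+\gamma e^{C\sigma^2},\qquad|a-b|\geq2.
\end{equation}
Indeed, the geometric mean of \eqref{block} and Proposition \ref{pr-a}(iii) gives $\|\Pi_bD\Pi_a\|\lesssim\epsilon^{1/2}e^{-c\eta|a-b|/2}$, and Schur's test then proves the claim.

By symmetry and an integer translation, we may assume that $b\geq a+2$ and $J_a\subset[0,1)$. Let $f=\Pi_af$ and $g=\Pi_bg$ have norm one, and let $n\geq0$ be such that $J_b\subset[n,n+1)$. If $n>C_1$, Lemma \ref{far} gives \eqref{block}. So suppose that $n\leq C_1$, and put $t:=(a+1)\eta\in(0,1]$. Then $f$ is supported in $\{0\leq x_1\leq t\}$ and $g$ in $\{t+\eta\leq x_1\leq C_1+1\}$.

\smallskip\noindent\emph{Step 1: the weights.}
Put $R:=4C_1+3$, let $c:=c_R$ be given by Proposition \ref{axial}(ii), and set $\ell:=(4C_0+2)\sigma/c$. Define
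$$m_1(s):=\sigma s+c|s|,\qquad m_2(s):=-\sigma s-2c|s|,\qquad|s|\leq\ell,$$
and $m_j(s):=m_j(\pm\ell)-(|s|-\ell)$ for $\pm s\geq\ell$. On the whole line we have
\begin{equation}\label{wts}
|m_j'|\leq2\sigma,\qquad m_1+m_2\leq0,\qquad m_2(s)\leq\sigma|s|,\qquad m_j(s)\leq3\sigma\ell-|s|.
\end{equation}
For large $\sigma$ we have $R+1\leq\ell\leq\sigma^{5/4}$, and the weights of Proposition \ref{axial} satisfy
$$\varphi_j(s)\leq m_j(s)-c|s|/2\quad\text{for }|s|\leq\ell,\qquad m_j(s)\leq\varphi_j(s)+C\quad\text{for }|s|\leq R.$$

\smallskip\noindent\emph{Step 2: two observability estimates.}
Let $\chi(x_1)$ be a cutoff equal to $1$ for $|x_1|\leq\ell-1$ and to $0$ for $|x_1|\geq\ell$, with $0\leq\chi\leq1$ and derivatives bounded uniformly in $\sigma$. For $\psi\in\cD$,
\begin{align*}
\|e^{\varphi_j}A_{V_j}(\chi\psi)\|&\lesssim\|e^{m_j}A_{V_j}\psi\|+e^{-c\ell/2}\big(\|e^{m_j}\psi\|+\|e^{m_j}\nabla\psi\|\big)\\
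&\lesssim\|e^{m_j}A_{V_j}\psi\|+e^{-\sigma}\|e^{m_j}\pd_\nu\psi\|_{G^\sharp}.
\end{align*}
The second line uses Proposition \ref{obs} with parameter $2\sigma$, and $c\ell/2=(2C_0+1)\sigma$. Proposition \ref{axial}, applied to $\chi\psi$, now gives
\begin{align*}
\|e^{m_1}\pd_\nu\psi\|_{\Gamma(R)}&\lesssim\sigma^2\big(\|e^{m_1}A_{V_1}\psi\|+\|e^{m_1}\pd_\nu\psi\|_{G^\sharp}\big),\\
\|e^{m_2}\pd_\nu\psi\|_{\Gamma(R)}&\lesssim\sigma\big(\|e^{m_2}A_{V_2}\psi\|+\|e^{m_2}\pd_\nu\psi\|_{\Gamma\setminus\Gamma(R)}\big).
\end{align*}
In the last estimate, the term $\sigma e^{-\sigma}\|e^{m_2}\pd_\nu\psi\|_{G^\sharp\cap\Gamma(R)}$ has been absorbed by the left-hand side.

\smallskip\noindent\emph{Step 3: conclusion.}
By Lemma \ref{dual}, there are $g'\in L^2(G^\sharp)$ and $f'\in L^2(\Gamma\setminus\Gamma(R))$ such that $u_1:=P_{V_1}(g+g')$ and $u_2:=P_{V_2}(f+f')$ satisfy
$$\|e^{-m_1}u_1\|+\|e^{-m_1}g'\|_\Gamma\lesssim\sigma^2e^{-\sigma(t+\eta)},\qquad\|e^{-m_2}u_2\|+\|e^{-m_2}f'\|_\Gamma\lesssim\sigma e^{\sigma t}.$$
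We write
$$\langle Df,g\rangle=\int_\Omega qu_1u_2-\langle D(f+f'),g'\rangle-\langle Df',g\rangle.$$
The integral is $O(\sigma^3e^{-\sigma\eta})$ because $m_1+m_2\leq0$. The second term is $O(\gamma e^{C\sigma^2})$ by \eqref{data} and the last inequality in \eqref{wts}. For the third term, note that $f'$ vanishes on $\Gamma_k$ for $|k|<R$, and that \eqref{wts} gives
$$\|f'\|_{\Gamma_k}\lesssim\sigma e^{\sigma}\min\big(e^{\sigma(|k|+1)},e^{3\sigma\ell-|k|}\big).$$
Lemma \ref{far} with parameter $2\sigma$ therefore yields
$$|\langle Df',g\rangle|\leq\sum_{|k|\geq R}e^{2C_1\sigma}\big(e^{-2\sigma(|k|-C_1)}+\gamma\big)\|f'\|_{\Gamma_k}\lesssim\sigma e^{(4C_1+2-R)\sigma}+\gamma e^{C\sigma^2}.$$
As $4C_1+2-R=-1\leq-\eta$, this proves \eqref{block}.
\end{proof}

\subsection{Approximation by operators of low rank}
Let $\tau$ be a large integer, and partition $\R^2$ by a grid of squares of side $1/\tau$. This partitions $\Gamma$ into $O(\tau)$ strips $\Sigma_i=\R\times(\pd\omega\cap Q_i)$, where $Q_i$ runs over the squares that meet $\pd\omega$. Each strip satisfies $|\Sigma_i\cap\Gamma_n|\lesssim1/\tau$. Two strips are called adjacent if the closures of their squares meet; this includes the case $i=j$. Non-adjacent strips are at distance at least $1/\tau$.

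The next lemma does not use the data. Its proof is the iteration of Caccioppoli's inequality found in \cite{BH}; see also \cite{KRS}.

\begin{lemma}\label{rank}
Let $\Sigma_i$ and $\Sigma_j$ be non-adjacent, let $n\in\Z$, and put $X:=\Sigma_i\cap\{n-1\leq x_1<n+2\}$. For every integer $N\geq1$ there is a subspace $\mathcal N$ of $L^2(\Sigma_j)$, of codimension $O(\tau N^4)$, such that
$$\|Df\|_X\lesssim\tau^22^{-N}\|f\|_\Gamma,\qquad f\in\mathcal N.$$
\end{lemma}

\begin{proof}
For $0\leq k\leq N$ put $O_k:=\{x\in\R^3;\ \operatorname{dist}(x,X)<\tau^{-1}(1-k/(2N))\}$. These sets do not meet $\Sigma_j$. For $k\geq1$ choose $\chi_k\in C_0^\infty(O_{k-1};[0,1])$ equal to $1$ on $O_k$, with $|\nabla\chi_k|\lesssim\tau N$.

Let $f\in L^2(\Sigma_j)$, and let $u$ be $P_{V_1}f$ or $P_{V_2}f$, extended by zero outside $\Omega$. By Section \ref{s2}, $\chi_ku\in H^1(\R^3)$. Testing the equation with $\chi_k^2\bar u$ gives $\|\nabla(\chi_ku)\|\lesssim\tau N\|u\|_{O_{k-1}}$.

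Cover $O_0$ by $O(\tau N^3)$ cubes of a grid with mesh $c/(\tau N)$. Let $\mathcal N$ be the set of those $f$ for which $\chi_ku$ has mean zero on each cube, for every $k$ and for both potentials. This amounts to $O(\tau N^4)$ linear conditions. If $c$ is small and $f\in\mathcal N$, Poincar\'e's inequality on the cubes gives
$$\|u\|_{O_k}\leq\|\chi_ku\|\leq\tfrac12\|u\|_{O_{k-1}}.$$
Hence $\|u\|_{O_N}\lesssim2^{-N}\|f\|_\Gamma$.

Finally, take $\chi$ equal to $1$ near $X$ and supported within distance $1/(4\tau)$ of $X$, with $|\pd^\alpha\chi|\lesssim\tau^{|\alpha|}$. Then $\chi u\in\cD$, and one more use of Caccioppoli's inequality gives
$$\|\pd_\nu(\chi u)\|_\Gamma\lesssim\|\Delta(\chi u)\|\lesssim\tau^2\|u\|_{O_N}.$$
On $X$, the function $Df$ is the difference of these two normal derivatives.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s6}

\subsection{Preliminary estimate}
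We now combine the two properties of $D$ obtained in Section \ref{s5}.

\begin{proposition}\label{key}
Let $\tau$ be a large integer and assume that $\gamma\leq\exp(-\tau^{37})$. There is a set $Z\subset\Gamma$ satisfying \eqref{thin}, with $K=K(\omega,M,G)$, such that
$$\big|\big\langle D(e^{-\tau\xi\cdot x}f),e^{\tau\xi\cdot x}g\big\rangle\big|\lesssim\tau^{-1/2}\|f\|_\Gamma\|g\|_\Gamma$$
for all $\xi\in\{0\}\times\mathbb S^1$ and all $f,g\in L^2(\Gamma)$ with $f=0$ on $Z$.
\end{proposition}

\begin{proof}
Proposition \ref{local} with $\eta:=\tau^{-16}$ and $\sigma:=\tau^{18}$ gives
\begin{equation}\label{flat}
\|D-D^\flat\|\leq e^{-\tau^2/3}.
\end{equation}
Put $\epsilon:=e^{-(2r+1)\tau}$. Given non-adjacent strips $\Sigma_i$ and $\Sigma_j$, call $a\in\Z$ \emph{bad} for $(i,j)$ if
$$\|\one_{\Sigma_i}D^\flat\Pi_a\one_{\Sigma_j}\|>\epsilon.$$
We claim that, for each $n$, only $O(\tau^5)$ such indices satisfy $J_a\subset[n,n+1)$.

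It suffices to count those in one residue class modulo $3$. For each of them choose $f_a=\Pi_a\one_{\Sigma_j}f_a$ of norm one with $\|D^\flat f_a\|_{\Sigma_i}>\epsilon$. The $f_a$ are orthonormal. The functions $\one_{\Sigma_i}D^\flat f_a$ live on pairwise disjoint subsets of the set $X$ of Lemma \ref{rank}. Hence $\|D^\flat f\|_X>\epsilon\|f\|_\Gamma$ for all $f\neq0$ in the span of the $f_a$. On the other hand, Lemma \ref{rank} with $N:=\lceil(4r+2)\tau\rceil$ and \eqref{flat} give
$$\|D^\flat f\|_X\leq\big(C\tau^22^{-N}+e^{-\tau^2/3}\big)\|f\|_\Gamma\leq\epsilon\|f\|_\Gamma,\qquad f\in\mathcal N.$$
The span thus meets $\mathcal N$ only at zero, so its dimension is $O(\tau N^4)=O(\tau^5)$. This proves the claim.

Let $Z$ be the union of the sets $J_a\times\pd\omega$ over all $a$ that are bad for some pair $(i,j)$. There are $O(\tau^2)$ pairs, so $|Z\cap\Gamma_n|\lesssim\tau^7\eta=\tau^{-9}$.

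We split $f$ and $g$ according to the strips. Suppose first that $\Sigma_i$ and $\Sigma_j$ are non-adjacent, and let $h\in L^2(\Sigma_j\setminus Z)$. Each function $\one_{\Sigma_i}D^\flat\Pi_ah$ has norm at most $\epsilon\|\Pi_ah\|_\Gamma$, and at most three of them are non-zero at any point. With \eqref{flat}, this gives $\|Dh\|_{\Sigma_i}\lesssim\epsilon\|h\|_\Gamma$. The total contribution of the non-adjacent pairs is therefore at most
$$C\tau^2e^{2r\tau}\epsilon\,\|f\|_\Gamma\|g\|_\Gamma=C\tau^2e^{-\tau}\|f\|_\Gamma\|g\|_\Gamma.$$

Next, \eqref{trace} gives $\|\pd_\nu A_V^{-1}F\|_{\Sigma_j}\lesssim\tau^{-1/4}\|F\|$. By duality, $\|P_Vh\|\lesssim\tau^{-1/4}\|h\|_\Gamma$ for $h\in L^2(\Sigma_j)$. So \eqref{ident} yields $\|\one_{\Sigma_i}D\one_{\Sigma_j}\|\lesssim\tau^{-1/2}$. If $\Sigma_i$ and $\Sigma_j$ are adjacent, then $\tau|\xi\cdot(x-y)|\leq3$ for $x\in\Sigma_i$ and $y\in\Sigma_j$. Such a pair contributes at most $C\tau^{-1/2}\|f\|_{\Sigma_j}\|g\|_{\Sigma_i}$. Since each strip is adjacent to at most nine strips, the Cauchy--Schwarz inequality ends the proof.
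\end{proof}

\subsection{Completion of the proof}
Let $\tau$ be as in Proposition \ref{key}, put $\lambda:=\tau^{1/4}$, and extend $q$ by zero to $\R^3$. We insert the solutions of Proposition \ref{cgo} into \eqref{ident} and apply Proposition \ref{key}. For each $|\kappa|\leq\lambda$, this gives $p=p(\kappa)$ with $|p|\leq1$ such that
\begin{equation}\label{four}
\Big|\int_{\R^3}q(x)\,e^{-i\kappa\cdot x}\,\Theta\Big(\frac{x_1+ip\cdot x'}{\lambda}\Big)dx\Big|\lesssim\tau^{-1/2}\lambda=\lambda^{-1},\qquad\Theta(z):=e^{-z^2}.
\end{equation}

To eliminate the dependence on $p$, we use Taylor's expansion
$$q(x)\,\Theta\Big(\frac{x_1+ip\cdot x'}{\lambda}\Big)=\sum_{\alpha\in\N^2}p^\alpha q_\alpha(x),\qquad q_\alpha(x):=q(x)\,\frac{(ix')^\alpha}{\alpha!\,\lambda^{|\alpha|}}\,\Theta^{(|\alpha|)}\Big(\frac{x_1}{\lambda}\Big).$$
Cauchy's formula gives $|\Theta^{(k)}(s)|\lesssim k!\,e^{-s^2/2}$ for real $s$, and $\sum_{|\alpha|=k}k!/\alpha!=2^k$. Hence, for $\lambda\geq4r$, the series converges in $L^1(\R^3)$ and
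$$\|q_0\|\lesssim\lambda^{1/2},\qquad\sum_{\alpha\neq0}\|q_\alpha\|\lesssim\lambda^{1/2}\sum_{k\geq1}(2r/\lambda)^k\lesssim\lambda^{-1/2}.$$
By \eqref{four}, the Fourier transforms satisfy
$$|\widehat{q_0}(\kappa)|\lesssim\lambda^{-1}+\sum_{\alpha\neq0}|\widehat{q_\alpha}(\kappa)|,\qquad|\kappa|\leq\lambda.$$
Splitting the frequencies at $|\kappa|=\lambda$ and using Plancherel's theorem, we obtain
$$\|q_0\|_{H^{-1}(\R^3)}^2\lesssim\lambda^{-2}\int_{|\kappa|\leq\lambda}\frac{d\kappa}{1+|\kappa|^2}+\Big(\sum_{\alpha\neq0}\|q_\alpha\|\Big)^2+\lambda^{-2}\|q_0\|^2\lesssim\lambda^{-1}.$$
Now $q=e^{x_1^2/\lambda^2}q_0$, and multiplication by $e^{x_1^2/\lambda^2}$ is bounded in $H^1_0(\Omega_0)$ uniformly in $\lambda\geq1$. Thus $\|q\|_{H^{-1}(\Omega_0)}\lesssim\tau^{-1/8}$. The hypotheses are invariant under integer translations, so the same bound holds in every $\Omega_n$.

If $\gamma=0$, we let $\tau\to\infty$ and get $q=0$. If $0<\gamma\leq\gamma_*$, with $\gamma_*$ small, we take $\tau:=\lfloor|\ln\gamma|^{1/37}\rfloor$ and get
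$$\sup_n\|q\|_{H^{-1}(\Omega_n)}\lesssim|\ln\gamma|^{-1/296}\lesssim\Phi(\gamma).$$
If $\gamma>\gamma_*$, the estimate follows from $|q|\leq2M$ and $\Phi(\gamma)\geq\Phi(\gamma_*)$. \qed

\subsection{Proof of Corollary \ref{cor}}
In case (i), $D$ commutes with integer translations, so all the norms in the definition of $\gamma$ are equal.

In case (ii), put $F:=\R\times F'$ and $G:=\R\times G'$, and let $U$ be the interior of $F\cap G$ in $\Gamma$. Since $U\subset F\cap G$ and $\Gamma\setminus F\subset G$, the symmetry of $D$ gives
$$\|\one_UD\|\leq\|\one_UD\one_F\|+\|\one_UD\one_{\Gamma\setminus F}\|\leq\|\one_GD\one_F\|+\|\one_FD\one_G\|=2\|\one_GD\one_F\|.$$
We apply Theorem \ref{thm1} with the observation set $U$, and use $\Phi(2\gamma)\lesssim\Phi(\gamma)$. \qed

\section{Proof of Theorem \ref{thm2}}\label{s7}

We follow the idea of \cite{Ma}, with the Borsuk--Ulam theorem in place of a counting argument. Let $\delta$ be at most half the first Dirichlet eigenvalue of $\omega$. All real potentials bounded by $\delta$ then lie in one class $\sV(M)$.

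Fix a cube $Q\Subset\Omega_0$ so small that every harmonic function $u$ differs on $Q$ from its Taylor polynomial of degree less than $N$ by at most $C2^{-N}\|u\|_{\Omega_0}$. Put $E:=\bigcup_n(Q+ne_1)$. Let $\Pi$ be the orthogonal projection of $L^2(E)$ onto the functions that are polynomials of degree less than $N$ on each cube. Then $\|(1-\Pi)u\|_E\lesssim2^{-N}\|u\|$ for harmonic $u\in L^2(\Omega)$.

Let $V$ be real, periodic, supported in $E$ and bounded by $\delta$. Set $T_V:=V-VA_V^{-1}V$, acting in $L^2(E)$. If $u_0\in L^2(\Omega)$ is harmonic with trace $f$, the solution to \eqref{bvp} is $u_0-A_V^{-1}Vu_0=u_0-A_0^{-1}T_Vu_0$. By \eqref{weak},
$$\langle(\Lambda_V-\Lambda_0)f,g\rangle=\int_E(T_Vu_0)\,P_0g\,dx,\qquad g\in L^2(\Gamma).$$
Both $u_0$ and $P_0g$ are harmonic, so
\begin{equation}\label{inst}
\|\Lambda_V-\Lambda_{-V}\|_{\B(\sH(\Gamma),L^2(\Gamma))}\lesssim2^{-N}+\|\Pi(T_V-T_{-V})\Pi\|_{\B(L^2(E))}.
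\end{equation}

The operator $\Pi T_V\Pi$ commutes with integer translations. By \eqref{CT}, its block from $Q$ to $Q+ne_1$ has norm $O(e^{-c|n|})$. The blocks with $|n|\leq N$ are described by a vector $Y(V)\in\R^d$, $d\lesssim N^7$, which depends continuously on $V\in L^\infty$.

Choose an integer $k\lesssim N^{7/3}$ with $k^3>d$, and divide $Q$ into $k^3$ equal cubes. In each of them place a rescaled copy $\beta_i$ of a fixed non-zero smooth bump function with values in $[0,1]$. For $t\in\R^{k^3}$ with $\max_i|t_i|=1$, let $V_t$ be the periodic extension of $\delta\sum_it_i\beta_i$. The map $t\mapsto Y(V_t)-Y(V_{-t})$ is continuous and odd, from a sphere of dimension $k^3-1\geq d$ into $\R^d$. By the Borsuk--Ulam theorem it vanishes at some $t$. Put $W_N:=V_t$.

For this potential only the blocks with $|n|>N$ remain in \eqref{inst}, whose right-hand side is thus $O(e^{-cN})$. Choosing $i$ with $|t_i|=1$, we also get
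$$\|W_N\|_{H^{-1}(\Omega_0)}\geq\delta\,\frac{\|\beta_i\|^2}{\|\beta_i\|_{H^1}}\gtrsim\delta k^{-5/2}\gtrsim\delta N^{-35/6}.$$
This proves the theorem. \qed

\end{document}
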